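\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\sh}{\operatorname{sh}}

\title[Geometric type of twisted Lorenz links]{The geometric type of Lorenz links obtained by twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometric type of every T-knot obtained from a torus knot by full twists. De~Paiva and Purcell did so when the number of twists exceeds an ineffective bound. We show that the optimal bound is two, and that below this bound there are exactly two families of exceptions. We also treat torus braids that are not powers of a full twist. For T-links in which every torus braid contains at least two full twists, with any number of components, we give a necessary and sufficient condition for hyperbolicity in terms of the permutation of the braid.
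\end{abstract}

\maketitle

\section{Introduction}

The knot theory of the periodic orbits of the Lorenz equations goes back to Birman and Williams~\cite{BW}. Birman and Kofman~\cite{BK} identified the links formed by these orbits with the \emph{T-links} $T((r_1,s_1),\dots,(r_k,s_k))$, the closures of the positive braids
\[ (\sigma_1\cdots\sigma_{r_1-1})^{s_1}\cdots(\sigma_1\cdots\sigma_{r_k-1})^{s_k}, \qquad 2\le r_1<\dots<r_k,\quad s_i>0. \]
By Thurston~\cite{Thurston}, a nontrivial knot has exactly one of three geometric types: torus, satellite, or hyperbolic. One would like to read the type of a Lorenz knot from its T-link parameters.

The most studied case is that of knots obtained from a torus knot by full twists:
\begin{equation}\label{Eqn:K}
K=T((a_1,a_1s_1),\dots,(a_n,a_ns_n),(p,q)).
\end{equation}
For $n=1$ these are twisted torus knots. Lee found their type when $s_1\ge2$~\cite{Lee:Satellite}, and decided which are torus knots when $s_1=1$~\cite{Lee:Positively}. For general $n$, de~Paiva and Purcell constructed satellite examples~\cite{dPP:Satellites}, and de~Paiva excluded torus knots outside one family of cases~\cite{dP:Torus}. The main theorem of de~Paiva and Purcell~\cite[Theorem~1.1]{dPP} decides whether $K$ is hyperbolic provided that all $s_i\ge B$. Their constant $B$ depends on $p$, $q$ and the $a_i$, and is not effective. The effective hyperbolicity criteria in \cite{dP:TwoTwists}, \cite[Section~4]{dPP} and \cite{dP:Vlinks} are sufficient conditions, under additional arithmetic hypotheses. The classification of the knots \eqref{Eqn:K} is listed as open in the 2026 version of~\cite{dP:Vlinks}.

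Our first theorem completes this classification.

\begin{theorem}\label{Thm:Main}
Let $1<q<p$ be relatively prime, let $1<a_1<\dots<a_n<p$, and let $s_1,\dots,s_n$ be any positive integers. Consider the conditions
\begin{itemize}
\item[(T)] $p\equiv1 \pmod q$ and $(a_1,s_1)=(q-1,1)$;
\item[(C)] $q=4$, $p\equiv 1\pmod 4$, $(a_1,s_1)=(2,1)$, and no $a_i$ equals $3$.
\end{itemize}
The knot $K$ of \eqref{Eqn:K} has the following geometric type.
\begin{enumerate}
\item Suppose $a_n\le q$. Then $K$ is a torus knot if $a_1=q$ or \textup{(T)} holds, a satellite knot if \textup{(C)} holds, and hyperbolic otherwise.
\item Suppose $a_n>q$. Then $K$ is a satellite knot if every $a_i>q$ is a multiple of $q$, and hyperbolic otherwise.
\end{enumerate}
\end{theorem}

The assumption $1<q<p$ loses nothing. If $q>p$, then $p$ and $q$ may be exchanged \cite[Corollary~3]{BK}, and if $q=1$, the braid destabilises. Comparing with \cite[Theorem~1.1]{dPP} gives the best possible constant there.

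\begin{corollary}\label{Cor:B}
In the setting of Theorem~\ref{Thm:Main}, suppose that $s_1\ge2$, or $a_n>q$, or $p\not\equiv1\pmod q$. Then $K$ is hyperbolic exactly when $a_n<q$, or $a_n=q$ and $n>1$, or some $a_i>q$ is not divisible by $q$. In particular \cite[Theorem~1.1]{dPP} holds with $B=2$ for all parameters. It fails with $B=1$.
\end{corollary}

The exceptional knots themselves are known: family (T) is due to Lee~\cite{Lee:Positively}, and family (C) to de~Paiva~\cite{dP:Unexpected}. What is new is that there are no others. Already for $n=s_1=1$, this confirms (for $a_1<p$) the conjecture of~\cite{dP:Unexpected} that (C) gives the only satellites when $q$ does not divide $a_1$.

De~Paiva and Purcell also raise the problem of replacing the full twists by arbitrary torus braids. Our second theorem does this when the torus braids are long enough, and it applies to links as well as knots. Write $[r]=\{1,\dots,r\}$. Two sets \emph{overlap} if they intersect and neither contains the other.

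\begin{theorem}\label{Thm:General}
Let $L=T((r_1,s_1),\dots,(r_k,s_k))$, where $k\ge2$, $s_i\ge 2r_i$ for $i<k$, and $s_k>r_k$. Let $\rho_i$ be the permutation of $[r_k]$ that adds $s_i$ modulo $r_i$ on $[r_i]$ and fixes all other points, and put $\rho=\rho_1\circ\dots\circ\rho_k$. Then $L$ is hyperbolic if and only if there is no set $X\subset[r_k]$ such that
\begin{equation}\label{Eqn:X}
2\le |X|<r_k, \quad\text{and no image $\rho^j(X)$ overlaps any $[r_i]$.}
\end{equation}
If there is such a set, the exterior of $L$ contains an essential torus.
\end{theorem}

In this range, then, the geometric type depends on $s_i$ only modulo $r_i$. The bound $2r_i$ cannot be replaced by $2r_i-1$; see the end of Section~\ref{Sec:General}. We do not obtain a classification of all Lorenz links. Apart from the knots \eqref{Eqn:K}, T-links with shorter torus braids are not covered.

Both proofs use work of Ito and Kawamuro \cite{IK, Ito} to pass from the geometry of the link to the Nielsen--Thurston type of a braid. For Theorem~\ref{Thm:Main} we then remove full twists and compare braid indices, an idea taken from \cite{dP:TwoTwists} and \cite[Section~4]{dPP}. The coprimality assumptions needed there are replaced by a computation of linking numbers in a power of the braid. For Theorem~\ref{Thm:General} we use a growth argument in the free group.

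\section{Results on braids}\label{Sec:Braids}

Put $\delta_r=\sigma_1\cdots\sigma_{r-1}$, and let $\Delta_r^2=\delta_r^r$ be the full twist on the first $r$ strands. Braids are read from top to bottom. We write $t_+=\max(t,0)$.

\begin{proposition}[Proposition~2.1 of \cite{dPP}]\label{Prop:Move}
Let $0<q\le r<p$, and let $\tau$ be a braid on the first $r$ strands. The $p$-braid $\tau\delta_p^q$ has the same closure as the $r$-braid
\[ \tau\,\delta_r^q\,\omega^{p-r}, \qquad\text{where } \omega=\sigma_{r-1}\cdots\sigma_{r-q+1}. \]
\end{proposition}

\subsection{Braid index}
Let $b(K)$ denote the braid index of $K$.

\begin{theorem}[Franks and Williams \cite{FW}; Williams \cite{Williams}]\label{Thm:Index}\
\begin{enumerate}
\item If $\alpha$ is a positive $r$-braid, the closure of $\Delta_r^2\alpha$ has braid index $r$.
\item If $K$ is a closed $d$-braid in a tubular neighbourhood of a nontrivial knot $J$, then $b(K)=d\,b(J)$.
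\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:Index}
For $0<q<p$ and $n\ge0$, the T-link \eqref{Eqn:K} has braid index $\max(q,a_n)$, where $a_0=0$.
\end{corollary}

\begin{proof}
With $r=\max(q,a_n)$, Proposition~\ref{Prop:Move} gives a positive $r$-braid containing $\Delta_r^2$.
\end{proof}

\subsection{Reducible braids}
We view an $r$-braid as a mapping class of the $r$-punctured disc; see \cite{GM} for background. A simple closed curve is \emph{essential} if it encloses at least two punctures but not all of them. A braid is \emph{periodic} if some positive power of it is a power of $\Delta_r^2$. It is \emph{reducible} if it preserves a nonempty system of disjoint essential curves, and \emph{pseudo-Anosov} if it is neither periodic nor reducible. For $r\ge3$, a braid is pseudo-Anosov exactly when no positive power of it fixes an essential curve. A periodic braid whose closure is a knot is conjugate to a power of $\delta_r$.

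\begin{theorem}[Ito and Kawamuro \cite{IK}; Ito \cite{Ito}]\label{Thm:IK}
Let $L$ be the closure of $\beta=\Delta_r^2\alpha$, where $\alpha$ is a positive word containing each of $\sigma_1,\dots,\sigma_{r-1}$.
\begin{enumerate}
\item $L$ is hyperbolic if and only if $\beta$ is pseudo-Anosov. If $\beta$ is reducible and not periodic, the exterior of $L$ contains an essential torus.
\item If $L$ is a knot, every essential torus in its exterior is isotopic to the suspension of a curve system preserved by $\beta$.
\end{enumerate}
\end{theorem}

Indeed, such a braid has fractional Dehn twist coefficient greater than one \cite[Section~5]{Ito}. Under that hypothesis, (1) is proved in \cite[Section~8]{IK}, and (2) is \cite[Proposition~7.10]{IK} in the form given in \cite[Section~5]{Ito}.

Suppose that $\beta$ is reducible and its closure is a knot, so that its permutation $\pi$ is an $r$-cycle. The orbit of one reducing curve then bounds $m\ge2$ disjoint discs. They are permuted cyclically, and each contains $d=r/m\ge2$ punctures, forming an orbit of $\pi^m$. We say that $\beta$ is \emph{$d$-reducible}. This property is unchanged when $\beta$ is multiplied by a power of $\Delta_r^2$. The discs sweep out a solid torus $V$ in which the knot is a closed $d$-braid. The core of $V$ is the closure of an $m$-braid, the \emph{outer braid}.

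\begin{theorem}[{\cite{BGN}; \cite[Theorem~4.9]{LL}}]\label{Thm:Round}
If a positive braid preserves a system of essential curves, then it can be conjugated to a positive braid in such a way that these curves become round circles.
\end{theorem}

\subsection{Linking numbers}
Let $\beta$ be an $r$-braid whose closure is a knot. Name each strand by its position at the top, so that strand $u$ ends at position $\pi(u)$. Let $\cross(u,v)$ be the signed number of crossings between strands $u$ and $v$.

\begin{definition}
For $j\not\equiv0\pmod r$, put
\[ f_\beta(j)=\frac12\sum_{u=1}^r \cross(u,\pi^j(u)). \]
\end{definition}

For any $u$, this is the linking number of the components $u$ and $\pi^j(u)$ in the closure of the pure braid $\beta^r$. Hence $f_\beta$ is a conjugacy invariant. A factor of $\beta$ such as $\delta_r$, in which one strand crosses each of the others once positively, contributes $1$ to every $f_\beta(j)$. In particular, $f_\beta$ is constant if $\beta$ is periodic.

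\begin{lemma}\label{Lem:Reducible}
Let $\beta$ be a positive $d$-reducible braid on $r=md$ strands, whose closure is a knot $K$. Let $V$ be the associated solid torus.
\begin{enumerate}
\item For $m\nmid j$, the value $f_\beta(j)$ depends only on $j$ modulo $m$.
\item If $V$ is knotted, then $K$ is a satellite knot, and $b(K)$ is a multiple of $d$ with $b(K)\ge2d$.
\item If $V$ is unknotted, then $b(K)=d$, and $f_\beta(j)=d$ whenever $m\nmid j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the outer braid. If $m\nmid j$, the strands $u$ and $\pi^j(u)$ of $\beta^r$ lie in different tubes. Their linking number is that of the corresponding strands of $\alpha^r=(\alpha^m)^d$. Thus $f_\beta(j)=d\,f_\alpha(j)$, which gives (1). Part (2) follows from Theorem~\ref{Thm:Index}(2).

For (3), whose first assertion is essentially \cite[Lemma~2.3]{dP:TwoTwists}, we may assume by Theorem~\ref{Thm:Round} that the discs are round. Then $\alpha$ and the braids inside the tubes are obtained from $\beta$ by deleting strands, so they are positive. A knot that is the closure of a positive $m$-braid with $c$ crossings has genus $(c-m+1)/2$. Hence $\alpha$ has $m-1$ crossings, one for each generator. So $\alpha$ is conjugate to $\delta_m$, and $f_\alpha\equiv1$. The core of $V$ has writhe $m-1\ge1$. Moving $V$ to a standard solid torus therefore shows that $K$ is the closure of $\Delta_d^{2(m-1)}\gamma$ for a positive $d$-braid $\gamma$. By Theorem~\ref{Thm:Index}(1), $b(K)=d$.
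\end{proof}

\section{T-knots obtained by full twists}\label{Sec:Full}

In this section we prove Theorem~\ref{Thm:Main}, and we keep its notation. Put $r=\max(q,a_n)$. By Proposition~\ref{Prop:Move}, $K$ is the closure of the $r$-braid
\[ \beta=\tau\,\delta_r^q\,\omega^{p-r}, \qquad \tau=\Delta_{a_1}^{2s_1}\cdots\Delta_{a_n}^{2s_n}, \qquad \omega=\sigma_{r-1}\cdots\sigma_{r-q+1}. \]
We call $\beta$ the \emph{standard braid} of $K$. Its permutation $\pi$ sends $u>q$ to $u-q$. It sends $u\le q$ to the element of $\{r-q+1,\dots,r\}$ that is congruent to $u+p$ modulo $q$. All crossings in $\omega^{p-r}$ are between strands belonging to $[q]$.

The standard braid satisfies the hypothesis of Theorem~\ref{Thm:IK}. So $K$ is hyperbolic if $\beta$ is pseudo-Anosov. If $\beta$ is periodic, $K$ is a torus knot. If $\beta$ is $d$-reducible, then $b(K)=r>d$, and $K$ is a satellite by Lemma~\ref{Lem:Reducible}. The three geometric types are mutually exclusive, so all three implications are equivalences.

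\subsection{Twisting at most $q$ strands}

\begin{proposition}\label{Prop:Small}
Suppose $a_n\le q$. Then $\beta$ is periodic if and only if $a_1=q$ or \textup{(T)} holds. It is $d$-reducible if and only if \textup{(C)} holds and $d=2$.
\end{proposition}

\begin{proof}
Here $r=q$ and $\omega^q=\delta_q^q=\Delta_q^2$, so $\beta=\tau\omega^p$. If $a_1=q$, then $\beta$ is a power of $\omega$ and is periodic. If $a_1<a_n=q$, we may delete $a_n$ and replace $p$ by $p+qs_n$, which changes neither $\beta$ nor the conditions (T) and (C). So assume $a_n<q$.

Let $p_0\in[q-1]$ be the residue of $p$ modulo $q$, and put $\beta_0=\tau\omega^{p_0}$. It differs from $\beta$ by full twists, so it suffices to treat $\beta_0$. Reversing a braid word does not change the unoriented closure. Hence the closure $K_0$ of $\beta_0$ is also the closure of $\tau\delta_q^{p_0}$, and Corollary~\ref{Cor:Index} gives
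\[ b(K_0)=\max(p_0,a_n). \]

The permutation $\pi$ adds $p_0$ modulo $q$. If $k\in[q-1]$ is the residue of $jp_0$, then $f_{\beta_0}(j)$ equals
\[ F(k)=p_0+\sum_{i=1}^n s_i\big((a_i-k)_++(a_i+k-q)_+\big). \]
The coefficient of $s_i$ is $\max(0,\,a_i-k,\,a_i+k-q,\,2a_i-q)$. This is at most $a_i-1$, with equality at $k=1$. It is at most $a_i-2$ when $a_i\le q-2$ and $2\le k\le q-2$. Therefore
\begin{equation}\label{Eqn:Convex}
\text{if } a_1\le q-2, \text{ then } F(k)<F(1) \text{ for } 2\le k\le q-2.
\end{equation}

Suppose $\beta_0$ is periodic. Then $F$ is constant, so $a_1=q-1$ and $n=1$ by \eqref{Eqn:Convex}. Counting crossings, $\beta_0$ is conjugate to $\delta_q^e$ with $e=p_0+s_1(q-2)$. Then $\min(q,e)=b(K_0)=q-1$, which forces $p_0=s_1=1$. This is (T). Conversely, under (T), the identity $\Delta_q^2=\Delta_{q-1}^2\omega\delta_q$ gives $\beta_0=\delta_q^{q-1}$.

Suppose $\beta_0$ is $d$-reducible, with $q=md$. By Lemma~\ref{Lem:Reducible}, $d$ divides $b(K_0)$, so $b(K_0)\neq q-1$. Thus $a_n\le q-2$ and $p_0\le q-2$. Since $p_0$ is prime to $q$, Lemma~\ref{Lem:Reducible}(1) gives $F(m+1)=F(1)$. By \eqref{Eqn:Convex}, $m+1=q-1$, so $m=d=2$ and $q=4$. It follows that $n=1$, $a_1=2$ and $p_0=1$. Now $b(K_0)=2=d$, so the solid torus is unknotted, and Lemma~\ref{Lem:Reducible}(3) gives $1+s_1=F(1)=2$. This is (C).

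Conversely, under (C) we have $\beta_0=\sigma_1^2\sigma_3\sigma_2\sigma_1=\sigma_3\sigma_2\sigma_1\sigma_2^2$. This is conjugate to $\sigma_2\sigma_3\sigma_2\sigma_1\sigma_2=\sigma_3(\sigma_2\sigma_3\sigma_1\sigma_2)$, which exchanges the round discs about $\{1,2\}$ and $\{3,4\}$.
\end{proof}

\subsection{Twisting more than $q$ strands}
Now let $r=a_n>q$, and remove the largest twist:
\[ \beta'=\Delta_r^{-2s_n}\beta=\Delta_{a_1}^{2s_1}\cdots\Delta_{a_{n-1}}^{2s_{n-1}}\,\delta_r^q\,\omega^{p-r}. \]
By Proposition~\ref{Prop:Move}, the closure $K'$ of $\beta'$ is the knot \eqref{Eqn:K} with $(a_n,a_ns_n)$ omitted. So $b(K')=\max(q,a_{n-1})<r$. We will argue by induction on $n$, using two lemmas.

\begin{lemma}\label{Lem:Unknotted}
Suppose $\beta'$ is $d$-reducible and the associated solid torus is unknotted. Then $q$ divides $d$, and $q$ divides every $a_i>q$.
\end{lemma}

\begin{proof}
Write $r=md$ and $f=f_{\beta'}$. By Lemma~\ref{Lem:Reducible}(3), $d=\max(q,a_{n-1})$, and $f(j)=d$ for $m\nmid j$. If $d=q$ we are done, so assume $d=a_{n-1}>q$.

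Let $j\ge1$ satisfy $(j+1)q\le r$. Then $\pi^j$ sends $u>jq$ to $u-jq$, and sends $[jq]$ onto the last $jq$ positions. In particular $\pi^j([q])$ misses $[q]$, so $\omega^{p-r}$ contributes nothing to $f(j)$. Hence
\[ f(j)=q+\sum_{i<n}s_i\,g_j(a_i), \qquad g_j(a)=\#\{u\in[a] : \pi^j(u)\in[a]\}. \]
Here $g_j(a)=0$ for $a\le q$, and in general
\[ (a-jq)_+\le g_j(a)\le(a-jq)_++(a+jq-r)_+. \]

Take $j=1$. As $r\ge2d>d+q$, we find $d=q+\sum_{i<n}s_i(a_i-q)_+$. Therefore $s_{n-1}=1$, and $a_i\le q$ for $i<n-1$. It remains to show that $d=2q$. We now know that
\[ g_j(d)=d-q \quad\text{whenever } (j+1)q\le r \text{ and } m\nmid j. \]
If $m\ge3$, this fails for $j=2$, because $g_2(d)=(d-2q)_+$. So $m=2$. If $d>2q$, it fails for $j=3$, because $g_3(d)\le|d-3q|<d-q$. So $d\le 2q$.

Finally, count the crossings of $\beta'$ between strands in different orbits of $\pi^2$. Their number is the sum of $f(j)$ over the odd residues $j$, which is $d^2$. The factor $\delta_r^q$ supplies $qd$ of them. The factor $\Delta_d^2$ supplies $2t(d-t)$, where $t$ is the number of elements of $[d]$ in one orbit. The pairs $\{u,u+q\}$ with $1\le u\le d-q$ are disjoint and meet both orbits, so $d-q\le t\le q$. Hence $d^2\ge qd+2q(d-q)$, which gives $d\ge2q$.
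\end{proof}

\begin{lemma}\label{Lem:Four}
Suppose that \textup{(C)} holds, that $a_2,\dots,a_{n-1}$ are multiples of $4$, and that $r=4k+2$ with $k\ge1$. Then $\beta'$ is not $2$-reducible.
\end{lemma}

\begin{proof}
Put $m=2k+1$. Give a crossing of strands $u,v$ the weight $\varepsilon(u,v)$, equal to $1$ if $v=\pi^{\pm1}(u)$, to $-1$ if $v=\pi^{m\pm1}(u)$, and to $0$ otherwise. The total weight of $\beta'$ is $2f_{\beta'}(1)-2f_{\beta'}(m+1)$. By Lemma~\ref{Lem:Reducible}(1), it suffices to show that this is negative.

Since $p\equiv1\pmod4$, the permutation $\pi$ is the cycle
\[ (4k+1,\dots,5,1,\ \ 4k+2,\dots,6,2,\ \ 4k-1,\dots,7,3,\ \ 4k,\dots,8,4). \]
Call $u$ and $u'=\pi^m(u)$ \emph{partners}. Then $\varepsilon(u,u')=0$, and $\varepsilon(u,v)+\varepsilon(u',v)=0$ for every other $v$. From the cycle, $4i+1$ and $4i+3$ are partners, and so are $4i$ and $4i+2$.

Each factor $\delta_r$ has weight $0$. For $1\le h\le k$, the set $[4h]$ consists of pairs of partners together with $2$ and $4h=\pi^{m-h}(2)$. As $2\le m-h\le r-2$, the factor $\Delta_{4h}^2$ has weight $2\varepsilon(2,4h)\le0$.

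Next, $2=\pi^{k+1}(1)$ and $1=\pi^{k+1}(4)$. So $\varepsilon(1,2)=\varepsilon(1,4)=-\eta$ for some $\eta\ge0$, and the factor $\Delta_2^2$ has weight $-2\eta$. Also $\varepsilon(2,4)=-1$. In each factor $\omega$, one of the strands $1,2,3,4$ crosses the other three, with weight $-2\eta$, $-1$, $2\eta$, $-1$ respectively. The four strands take this role in turn. Four consecutive factors thus have weight $-2$, and three have weight at most $2\eta-1$. Since $p-r\equiv3\pmod4$, the total weight of $\beta'$ is at most $-2\eta+(2\eta-1)<0$.
\end{proof}

\begin{proposition}\label{Prop:Large}
Let $\beta$ be the standard braid of any knot in Theorem~\ref{Thm:Main}.
\begin{enumerate}
\item If $\beta$ is periodic, then $a_n\le q$.
\item If $\beta$ is $d$-reducible, then every $a_i>q$ is a multiple of $q$. Moreover, either $q$ divides $d$, or \textup{(C)} holds and $d=2$.
\end{enumerate}
\end{proposition}

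\begin{proof}
We induct on $n$. By Proposition~\ref{Prop:Small}, we may assume $r=a_n>q$.

Suppose $\beta$ is periodic. Then $\beta'$ is conjugate to some $\delta_r^e$, and $K'$ is the $(r,e)$-torus knot. The word $\omega^{p-r}$ is nonempty, so counting crossings gives $e>q$. Hence $\max(q,a_{n-1})=b(K')=\min(r,e)>q$. So $n\ge2$ and $a_{n-1}>q$, although the standard braid of the torus knot $K'$ is periodic. This contradicts the inductive hypothesis.

Suppose $\beta$ is $d$-reducible. Then so is $\beta'$; let $V$ be the associated solid torus containing $K'$. If $V$ is unknotted, apply Lemma~\ref{Lem:Unknotted}. If $V$ is knotted, then $K'$ is a satellite with winding number $d$ in $V$, and in particular $n\ge2$. By Theorem~\ref{Thm:IK}(2), the standard braid of $K'$ is $d$-reducible. By induction, every $a_i>q$ with $i<n$ is a multiple of $q$, and one of two cases occurs. In the first, $q$ divides $d$, and hence divides $a_n=md$. In the second, $d=2$ and (C) holds for $K'$, hence also for $K$. Then $a_n$ is even, and Lemma~\ref{Lem:Four} shows that it is a multiple of $4=q$.
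\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Part (1) is Proposition~\ref{Prop:Small}. Suppose $a_n>q$. If some $a_i>q$ is not a multiple of $q$, then $\beta$ is pseudo-Anosov by Proposition~\ref{Prop:Large}, so $K$ is hyperbolic. Otherwise $q$ divides $r$, and each of $\tau$, $\delta_r^q$ and $\omega$ permutes the round discs about the consecutive blocks of $q$ punctures. Then $\beta$ is reducible and $K$ is a satellite, as was shown in~\cite{dPP:Satellites}.
\end{proof}

Corollary~\ref{Cor:B} follows, since (T) and (C) matter only when $a_n\le q$, and both require $s_1=1$ and $p\equiv1\pmod q$.

\section{Hyperbolicity for general torus braids}\label{Sec:General}

To prove Theorem~\ref{Thm:General}, we show that a periodic curve cannot cross the boundary of any of the twisted discs. It is a familiar principle that sufficient twisting destroys periodic curves; see Fathi~\cite{Fathi}. To reach the bound of two full twists we work directly with words.

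Let $F$ be the free group on $x_1,\dots,x_N$, the fundamental group of the $N$-punctured disc. Braids act on $F$ on the left: $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$, sends $x_{i+1}$ to $x_i$, and fixes the other generators. Oriented closed curves correspond to cyclic words, which are always taken to be cyclically reduced.

\subsection{Measuring twisting}
Fix $2\le a\le N$. Let $F_a=\langle x_1,\dots,x_a\rangle$ and $C=x_1\cdots x_a$. Let $\sh$ be the automorphism of $F_a$ that adds $1$ to each index modulo $a$. Checking on generators gives
\begin{equation}\label{Eqn:Delta}
\delta_a(u)=x_1\,\sh(u)\,x_1^{-1} \qquad (u\in F_a).
\end{equation}
For $j\ge0$, let $P_j$ and $P_{-j}$ be the prefixes of length $j$ of $CC\cdots$ and of $C^{-1}C^{-1}\cdots$, respectively. The \emph{head} of a reduced word $u\in F_a$ is its longest prefix of the form $P_j$ with $j\in\ZZ$. We write $\theta(u)=j$.

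\begin{lemma}\label{Lem:Theta}
Let $u\in F_a$, and suppose $u$ is not a power of $C$.
\begin{enumerate}
\item As a reduced word, $u=P_{\theta(u)}\,z\,P_{\theta(u^{-1})}^{-1}$, where $z$ may be empty.
\item $\theta(\delta_a(u))=\theta(u)+1$.
\item $\theta(\sigma_i(u))\ge\theta(u)$ for $1\le i<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $P_j$ are the vertices of a line $A$ in the Cayley tree of $F_a$, and the head of $u$ is the projection of the vertex $u$ to $A$. The group $\langle C\rangle$ is transitive on the edges of $A$ with a given label. So $uA$ shares no edge with $A$, and projects to a single vertex of $A$. The geodesic from $1$ to $u$ begins in $A$ and ends in $uA$, which gives (1).

The map $v\mapsto x_1\sh(v)$ is an automorphism of the tree taking $P_j$ to $P_{j+1}$. By \eqref{Eqn:Delta} it takes $u$ to $\delta_a(u)x_1$. This vertex lies on $\delta_a(u)A$, so it has the same projection as $\delta_a(u)$. This gives (2).

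Part (3) is a form of an observation of Larue~\cite{Larue}. For $v\in\langle x_i,x_{i+1}\rangle$ we have $\sigma_i(v)=x_i\bar vx_i^{-1}$ and $\sigma_i^{-1}(v)=x_{i+1}^{-1}\bar vx_{i+1}$, where the bar exchanges $x_i$ and $x_{i+1}$. It follows that $\sigma_i$ preserves the property of beginning with $x_l$, for each $l\neq i+1$. Likewise $\sigma_i^{-1}$ preserves the property of beginning with $x_{i+1}^{-1}$.

Read indices modulo $a$. The inequality $\theta(u)\ge j$ holds if and only if $P_{j-1}^{-1}u$ begins with $x_j$, and also if and only if $P_j^{-1}u$ does not begin with $x_j^{-1}$. If $j\not\equiv i+1$, then $\sigma_i$ fixes $P_{j-1}$ and preserves the first condition. If $j\equiv i+1$, it fixes $P_j$ and preserves the second.
\end{proof}

\subsection{Periodic words}
Call a letter $x_v^{\pm1}$ \emph{inner} if $v\le a$ and \emph{outer} otherwise. If a cyclic word has an outer letter, its \emph{syllables} are its maximal inner subwords. A word with no outer letter has no syllables. A syllable is \emph{essential} if it is not a power of $C$. A cyclic word is \emph{$a$-compatible} if it has no essential syllable.

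The \emph{support} of a word is the set of indices occurring in it. A \emph{relabelling} changes the indices by an injection of the support into $[N]$ that preserves cyclic order.

\begin{proposition}\label{Prop:Periodic}
Let $2\le a<N$. Let $h$ be an automorphism of $F$ that preserves $F_a$, fixes $C$ and the outer letters, and satisfies
\[ \theta(h(u))\ge\theta(u)+2a \qquad\text{for all } u\in F_a\setminus\langle C\rangle. \]
Consider a periodic sequence of cyclic words, each obtained from the previous one by $h$ or by a relabelling. Then every word to which $h$ is applied is $a$-compatible.
\end{proposition}

\begin{proof}
We allow a cyclic word to be read in either direction; reading backwards inverts the letters. Thus each syllable gives two directed syllables, $u$ and $u^{-1}$. By Lemma~\ref{Lem:Theta}(1), the heads of distinct directed essential syllables occupy disjoint sets of letters. If $w$ has an outer letter, then $h(w)$ is obtained by replacing each essential syllable $u$ by the essential syllable $h(u)$, and there is no other cancellation.

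Throughout, $v_0,v_1,\dots,v_a$ denote distinct indices listed in cyclic order, and
\[ U=\{v_1,\dots,v_a\}, \qquad D=x_{v_1}\cdots x_{v_a}. \]
The presence of $v_0$ means that $v_a+1\notin U$, with indices read modulo $N$. Since $|U|=a$, the set $U$ is disjoint from $[a]$, equal to it, or overlaps it. In the last case, the inner letters of the cyclic word $D$ form a single run of length less than $a$. We then write $x_{v_l}$ for the first letter of that run.

\medskip
\textbf{Step 1:} \emph{Whenever $h$ is applied, every directed essential syllable $u$ has $\theta(h(u))\le a$.}

A \emph{coil} is an occurrence of a prefix of $DDD\cdots$ of length greater than $a$, immediately preceded by $x_{v_0}^{\pm1}$, for some choice of $v_0,\dots,v_a$. For example, the head of a directed essential syllable with $\theta>a$ is a coil. Let $\Lambda(w)$ be the largest total length of a family of disjoint coils in $w$. Relabelling preserves $\Lambda$. If $w$ has no outer letter, then $\Lambda(w)=\Lambda(h(w))=0$.

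Consider a coil of length $\ell$ in $w$. We claim that one of the following holds.
\begin{itemize}
\item[(a)] The coil meets no essential syllable, and remains a coil in $h(w)$.
\item[(b)] There are directed essential syllables $u$, each with its first letter in the coil, such that the heads of the $h(u)$ are coils of total length greater than $\ell$.
\end{itemize}

If $U$ misses $[a]$, then (a) holds. The preceding letter may change to another inner letter, but this is harmless, because $[a]$ lies in a single cyclic gap of $U$.

If $U=[a]$, then $D=C$ and the coil begins a syllable $u$. Either $u$ is a power of $C$ and (a) holds, or $\theta(h(u))\ge\ell+2a$ and (b) holds.

Suppose $U$ overlaps $[a]$, and let $e$ be the number of syllables lying entirely in the coil. The inner runs recur with period $a$, so $\ell<(e+2)a$. Each of these $e$ syllables is a positive word $u$ of length less than $a$. So $u$ is essential, with $\theta(u)\ge0$ and $\theta(u^{-1})>-a$. The heads of $h(u)$ and $h(u^{-1})$ are then coils, of total length greater than $3a$. If $e\ge1$, then $3ea\ge(e+2)a>\ell$, and (b) holds.

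If $e=0$, then $\ell<2a$. The letter $x_{v_l}$ occurs in one of the positions $2,\dots,a+1$ of the coil, and there it begins a syllable $u$ with $\theta(u)\ge0$. So (b) holds provided that $u$ is essential. Suppose instead that $u$ is a power of $C$, so that $v_l=1$. If $l>1$, then $x_{v_l}\cdots x_{v_a}x_{v_1}$ is a prefix of $C$, contradicting $v_a+1\notin U$. If $l=1$, then $v_0$ lies cyclically between the outer index $v_a$ and $1$, so it is outer. The coil then begins with a whole syllable, contradicting $e=0$. This proves the claim.

Disjoint coils use different directed syllables in (b), so the claim gives $\Lambda(h(w))\ge\Lambda(w)$. By periodicity, $\Lambda$ is constant along the sequence. Hence every coil in an optimal family satisfies (a). If some directed essential syllable had $\theta(h(u))>a$, the head of $h(u)$ could be added to this family, increasing $\Lambda$. This completes Step~1.

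\medskip
\textbf{Step 2:} \emph{Whenever $h$ is applied, every essential syllable has the form $u=C^{-1}zC$, and $h(u)=Cz'C^{-1}$, as reduced words.}

Let $\iota$ be the involution $x_v\mapsto x_{a+1-v}^{-1}$ of $F$, with indices modulo $N$. It preserves $F_a$ and sends $P_j$ to $P_{-j}$. So $\iota h^{-1}\iota$ satisfies the hypotheses imposed on $h$. Apply $\iota$ to the sequence and reverse its order. Step~1 for this new sequence gives $\theta(u)\ge-a$ for every directed essential syllable $u$ to which $h$ was applied. Hence $\theta(u)=-a$ and $\theta(h(u))=a$, and Step~2 follows from Lemma~\ref{Lem:Theta}(1).

In particular, in a word to which $h$ is applied:
\begin{itemize}
\item[(i)] every syllable has support $[a]$;
\item[(ii)] a syllable beginning with a positive letter is a positive power of $C$;
\item[(iii)] a syllable ending with a positive letter ends with $C$.
\end{itemize}

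\medskip
\textbf{Step 3:} \emph{There are no essential syllables.}

A \emph{hook} is the occurrence of $D$ in a subword $x_{v_0}^{\pm1}\,D\,z\,x_{v_a}^{-1}$, where $z$ has support in $U$. It is \emph{negative} if the preceding letter is $x_{v_0}^{-1}$. Relabelling preserves hooks and negative hooks. A word with no outer letter has no hooks. When $h$ is applied, each directed essential syllable $u$ creates a hook, namely the head of $h(u)$. We examine what happens to an existing hook.

If $U$ misses $[a]$, the hook survives, as in Step~1. If it is negative it stays negative, because an essential syllable ends with a positive letter. The case $U=[a]$ is excluded by (ii).

Suppose $U$ overlaps $[a]$. If $l>1$, then by (ii) the word $x_{v_l}\cdots x_{v_a}$ together with the next letter is a prefix of $C$. This contradicts $v_a+1\notin U$. So $l=1$, and $U\cap[a]=\{v_1,\dots,v_j\}$ with $j<a$. The word $z$ lies between outer letters, so by (i) it has no inner letter. By (iii), the syllable $u$ ending at $x_{v_j}$ ends with $C$. As $j<a$, the letter before $D$ belongs to this copy of $C$, so the hook is not negative. If $u$ is not essential, the hook survives. If $u$ is essential, then the hook created by $u^{-1}$ is preceded by $x_{v_{j+1}}^{-1}$, and so is negative.

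Surviving hooks contain outer letters, so they are distinct from created ones. We have shown that negative hooks always survive as negative hooks. By periodicity, no negative hook is ever created. It follows that every hook survives. By periodicity again, no hook is ever created. So there are no essential syllables.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
Put $N=r_k\ge3$ and $\beta=\delta_{r_1}^{s_1}\cdots\delta_{r_k}^{s_k}$. Since $s_k>r_k$, Theorem~\ref{Thm:IK} applies. It suffices to show that $\beta$ is not periodic, and that a positive power of $\beta$ fixes an essential curve if and only if some $X$ satisfies \eqref{Eqn:X}.

The braid acts by applying its factors in the order $k,k-1,\dots,1$. Suppose a cyclic word with support $Y$ is $r_i$-compatible. If $Y\subset[r_i]$, then by \eqref{Eqn:Delta} the $i$-th factor relabels the word by $\rho_i$. Otherwise $Y$ contains or misses $[r_i]$, and the $i$-th factor fixes the word. In either case the factor acts as a relabelling, $Y$ does not overlap $[r_i]$, and the new support is $\rho_i(Y)$. Note also that $\rho_1,\dots,\rho_i$ preserve $[r_i]$. So for any set $X$,
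\begin{equation}\label{Eqn:Overlap}
\rho_{i+1}\cdots\rho_k(X) \text{ overlaps } [r_i] \iff \rho(X) \text{ overlaps } [r_i].
\end{equation}

Suppose first that $X$ satisfies \eqref{Eqn:X}. For $Y\subset[N]$, let $w_Y$ be the product of the $x_v$ with $v\in Y$, in increasing order. If $Y$ does not overlap $[r_i]$, the cyclic word $w_Y$ is $r_i$-compatible, and the $i$-th factor sends it to $w_{\rho_i(Y)}$. By \eqref{Eqn:Overlap}, $\beta^j(w_X)=w_{\rho^j(X)}$ for all $j\ge0$. So a power of $\beta$ fixes the essential curve represented by $w_X$.

Now let $w$ be any cyclic word fixed by a positive power of $\beta$. Applying the factors repeatedly gives a periodic sequence of words. We claim that whenever the $i$-th factor is applied, the word is $r_i$-compatible. This is vacuous for $i=k$. Suppose it holds for the factors $i+1,\dots,k$, which therefore act as relabellings. By Lemma~\ref{Lem:Theta} and the assumption $s_i\ge2r_i$, the automorphism $h=\delta_{r_1}^{s_1}\cdots\delta_{r_i}^{s_i}$ satisfies the hypotheses of Proposition~\ref{Prop:Periodic} with $a=r_i$. That proposition gives the claim for $i$.

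If $\beta$ were periodic, a power of it would fix every cyclic word, and the claim would make every cyclic word $r_{k-1}$-compatible. This is false for $x_1x_N$. So $\beta$ is not periodic.

Finally, suppose that $w$ as above represents an essential curve. Its support $X$ has at least two elements. By the claim and \eqref{Eqn:Overlap}, no $\rho^j(X)$ overlaps any $[r_i]$. If $X\ne[N]$, then $X$ satisfies \eqref{Eqn:X}.

If $X=[N]$, then the factors with $i<k$ fix each word to which they are applied. So the relabelling of $w$ by any power of $\rho_k$ is $r_{k-1}$-compatible. Put $g=\gcd(N,s_k)$. Then in $w$ and $w^{-1}$, every $x_v$ is followed by $x_{v+1}$, provided $v$ is congruent modulo $g$ to one of $1,\dots,r_{k-1}-1$. If $r_{k-1}>g$, this applies to all $v$, so $w$ is a power of the boundary word $x_1\cdots x_N$. That is impossible for an essential curve. Hence $r_{k-1}\le g$. The images of $[r_{k-1}]$ under the powers of $\rho_k$ are then equal to or disjoint from $[r_{k-1}]$. They are preserved by $\rho_1,\dots,\rho_{k-1}$ and overlap no $[r_i]$. So the set $[r_{k-1}]$ satisfies \eqref{Eqn:X}.
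\end{proof}

We close with two examples. For the knot $T((4,10),(6,9))$, the permutation $\rho$ cycles the sets $\{2,3\}$, $\{5,6\}$, $\{1,4\}$. None of them overlaps $[4]$, so this knot is a satellite. Thus the sets in \eqref{Eqn:X} need not stay consecutive.

For the link $T((2,3),(3,4))$, we have $s_1=2r_1-1$. The only two-element set not overlapping $[2]$ is $[2]$ itself, and $\rho([2])=\{1,3\}$. So no set satisfies \eqref{Eqn:X}. However, the braid is $\Delta_3^2\sigma_1^4\sigma_2$, and $\sigma_1^4\sigma_2$ is conjugate to $\sigma_1^2\sigma_2\sigma_1^2=\Delta_3^2\sigma_2^{-1}$, which is reducible. By Theorem~\ref{Thm:IK} the link is not hyperbolic. Hence Theorem~\ref{Thm:General} fails if $2r_i$ is replaced by $2r_i-1$.

\end{document}
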